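\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
\Large\textbf{Moments of integrated supOU processes with infinite variance:\\ a short proof and a correction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract: } Grahovac, Leonenko and Taqqu determined how fast the absolute moments of an integrated supOU process grow when the marginal distribution has infinite variance, and found that intermittency can occur. We give a short proof that works directly with the cumulant function, uses no limit theorem, and treats all cases by one formula. The formula covers the boundary cases left out earlier and confirms a conjecture about the large jumps. It also shows that one case of the original statement has to be corrected.

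\section{Introduction}

A supOU process $X$ is a stationary process obtained by superposing L\'evy driven Ornstein--Uhlenbeck processes with different rates of mean reversion \cite{BN}. Such processes can have heavy tails and long memory at the same time. The law of $X$ is encoded in a \emph{characteristic quadruple} $(a,b,\mu,\pi)$. The L\'evy--Khintchine triplet $(a,b,\mu)$ fixes the marginal distribution, and the distribution $\pi$ of the rates fixes the dependence.

The growth of the moments of the \emph{integrated process}
\[
X^*(t)=\int_0^t X(u)\,du
\]
is described by its \emph{scaling function}
\begin{equation}\label{tau}
\tau_{X^*}(q)=\lim_{t\to\infty}\frac{\log\E|X^*(t)|^q}{\log t}.
\end{equation}
A self-similar process has a linear scaling function. When $\tau_{X^*}(q)/q$ increases strictly somewhere, one speaks of \emph{intermittency}.

For finite variance, the scaling function was studied in \cite{GLST,GLT19}. The infinite variance case is the subject of Theorems 3.1 and 3.2 of Grahovac, Leonenko and Taqqu \cite{GLT21}, whose arXiv version we follow in statements and numbering. Their proof, the only one we know of, splits $X^*$ into large jumps, small jumps and a Gaussian part. The large jumps are handled by the limit theorems of \cite{GLT20} and long uniform integrability estimates. The scaling functions of the other two parts are taken from \cite{GLT19}, and the three answers are then compared case by case.

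Here we estimate the cumulant function of $X^*(t)$ as a whole. The upper bound on the moments comes from two $L^p$ norms of the kernel of $X^*(t)$. The lower bound comes from the characteristic function at a single point, with the kernel restricted to a rectangle. The two bounds match and give formula \eqref{main} below. This proves both theorems of \cite{GLT21}, with one exception: part (a) of their Theorem 3.1 is false on an open set of parameters, and there we obtain the correct value.

The tools are not new. The integral formula for fractional moments is that of von Bahr and Esseen \cite{vBE}, and it is used in \cite{GLT21} too. Our upper bound follows the way in which Fageot, Fallah and Unser \cite[Section 3]{FFU} bound the moments of L\'evy white noise by two $L^p$ norms of a test function. See also \cite{DS} for L\'evy processes and \cite{AF} for lower bounds for white noise. The threshold that appears in our correction is known for convergence in distribution: it separates two stable limits in the recent work of Grahovac and Miki\'c \cite{GM} on mixed moving averages.

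Section \ref{s:pre} fixes the setting. The theorems are stated and compared with \cite{GLT21} in Section \ref{s:main}, and proved in Section \ref{s:proofs}.

\section{Preliminaries and assumptions}\label{s:pre}

We write $\kappa_Y(\zeta)=\log\E e^{i\zeta Y}$ for the cumulant function of an infinitely divisible variable $Y$, and $\kappa_{X^*}(\zeta,t)$ for that of $X^*(t)$. The positive constants $c$ and $C$ may change from line to line. They may depend on the quadruple and on the exponents chosen, but not on $t$, $\zeta$ or $z$.

\subsection{SupOU processes}

Let $\pi$ be a probability measure on $(0,\infty)$, let $m=\pi\times Leb$, and put
\[
\kappa_L(z)=iaz-\frac{b}{2}z^2+\int_\R\left(e^{izx}-1-izx\1_{\{|x|\le1\}}\right)\mu(dx).
\]
Let $\Lambda$ be an independently scattered random measure on $(0,\infty)\times\R$ such that $\Lambda(A)$ has cumulant function $m(A)\kappa_L$. For every $\Lambda$-integrable $g$, by \cite[Proposition 2.6]{RR},
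\begin{equation}\label{rule}
\log\E\exp\left\{i\zeta\int g\,d\Lambda\right\}=\int\kappa_L(\zeta g)\,dm.
\end{equation}
The supOU process is a measurable version of
\[
X(u)=\int f_u\,d\Lambda,\qquad f_u(\xi,s)=e^{-\xi u+s}\1_{\{s\le\xi u\}}.
\]
Note that $\int f_u\,dm=1$ and $\int f_u^2\,dm=1/2$.

\subsection{Basic assumptions}

We use the hypotheses of \cite{GLT21}, without the restriction $\beta\ne1+\alpha$ and without the requirement of equal tails when $\gamma=1$.

\begin{assumption}\label{A}
There are $\gamma\in(0,2)$, $\alpha>0$, $\beta\in[0,2)$, slowly varying functions $k$ and $\ell$, and constants $d^\pm,c^\pm\ge0$ with $d^++d^->0$ and $c^++c^->0$, such that:
\begin{enumerate}[(i)]
\item $P(\pm X(1)>x)\sim d^\pm k(x)x^{-\gamma}$ as $x\to\infty$, and $\E X(1)=0$ if $\gamma>1$;
\item $\pi$ has a finite mean and a density asymptotic to $\alpha\ell(1/\xi)\xi^{\alpha-1}$ as $\xi\to0$;
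\item $\mu(\{y:\pm y\ge x\})\sim c^\pm x^{-\beta}$ as $x\downarrow0$.
\end{enumerate}
\end{assumption}

Let $\overline\mu(x)=\mu(\{y:|y|\ge x\})$. As in \cite{GLT21}, we use the standard fact that the tail condition in (i) is equivalent to the same condition on $\mu$, with $\gamma d^\pm$ in place of $d^\pm$ (see \cite[Proposition 3.1]{FK} and \cite{HL}). In particular, $\overline\mu$ is regularly varying at infinity with index $-\gamma$. Together with (ii) and (iii), this gives
\begin{gather}
\int_{|x|>1}|x|^v\mu(dx)<\infty\quad(v<\gamma),\qquad\int_{|x|\le1}|x|^v\mu(dx)<\infty\quad(v>\beta),\label{mumom}\\
\int_0^\infty\xi^v\pi(d\xi)<\infty\quad(-\alpha<v\le1),\qquad\pi([\lambda,2\lambda])=\lambda^{\alpha+o(1)}\quad(\lambda\downarrow0).\label{pimom}
\end{gather}
If $\gamma>1$, then $\E X(1)=a+\int_{|x|>1}x\,\mu(dx)$, so this sum vanishes.

A Gaussian component will act like small jumps of index $2$. We therefore set
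\[
\beta_*=\beta\quad\text{if }b=0,\qquad\beta_*=2\quad\text{if }b\ne0.
\]

\section{Main results}\label{s:main}

All regimes are described by one formula.

\begin{theorem}\label{thm:main}
Under Assumption \ref{A}, the limit \eqref{tau} exists for every $0<q<\gamma$, and
\begin{equation}\label{main}
\frac{\tau_{X^*}(q)}{q}=\max\left\{\frac1\gamma,\ 1-\frac{\alpha}{\rho}\right\},\qquad\text{where }\ \rho=\max\{1+\alpha,\ \beta_*,\ q\}.
\end{equation}
\end{theorem}

The next two theorems spell out \eqref{main} in the form used in \cite{GLT21}.

\begin{theorem}\label{thm:b0}
Let Assumption \ref{A} hold with $b=0$, and let $0<q<\gamma$.
\begin{enumerate}[(a)]
\item For $\gamma\le1+\alpha$, and so whenever $\alpha\ge1$, we have $\tau_{X^*}(q)=q/\gamma$, unless
\begin{equation}\label{exc}
\beta>1+\alpha\quad\text{and}\quad\gamma>\frac{\beta}{\beta-\alpha}.
\end{equation}
If \eqref{exc} holds, then $\tau_{X^*}(q)=(1-\alpha/\beta)q$.
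\item For $\beta\le1+\alpha<\gamma$, we have $\tau_{X^*}(q)=q/(1+\alpha)$ if $q\le1+\alpha$, and $\tau_{X^*}(q)=q-\alpha$ if $q\ge1+\alpha$.
\item For $1+\alpha<\beta\le\gamma$, we have $\tau_{X^*}(q)=(1-\alpha/\beta)q$ if $q\le\beta$, and $\tau_{X^*}(q)=q-\alpha$ if $q\ge\beta$.
\item For $1+\alpha<\gamma<\beta$, we have $\tau_{X^*}(q)=(1-\alpha/\beta)q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:b1}
Let Assumption \ref{A} hold with $b\ne0$, and let $0<q<\gamma$.
\begin{enumerate}[(a)]
\item For $\alpha\ge1$, and for $\alpha<1$ with $\gamma\le2/(2-\alpha)$, we have $\tau_{X^*}(q)=q/\gamma$.
\item For $\alpha<1$ with $\gamma>2/(2-\alpha)$, we have $\tau_{X^*}(q)=(1-\alpha/2)q$.
\end{enumerate}
\end{theorem}

Theorem 3.1(a) of \cite{GLT21} asserts that $\tau_{X^*}(q)=q/\gamma$ whenever $b=0$ and $\gamma<1+\alpha$, without the exception \eqref{exc}. The exception does occur. Take $a=b=0$ and
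\[
\mu(dx)=\left(|x|^{-14/5}\1_{\{|x|\le1\}}+|x|^{-12/5}\1_{\{|x|>1\}}\right)dx,\qquad\pi(d\xi)=\tfrac12\xi^{-1/2}\1_{(0,1)}(\xi)\,d\xi.
\]
Then $\alpha=1/2$, $\beta=9/5$ and $\gamma=7/5<1+\alpha$, but $\tau_{X^*}(q)=13q/18>5q/7$. The slip in \cite{GLT21} is in the final comparison of the components. It uses the inequality $(1-\gamma)/\beta<(1-\gamma)/\gamma$, which is reversed when $1<\gamma<\beta$. Every other assertion of Theorems 3.1 and 3.2 of \cite{GLT21} is contained in the theorems above, and their conclusions about intermittency are unaffected.

For the large jump component $X_1^*$, with quadruple $(a,0,\1_{\{|x|>1\}}\mu(dx),\pi)$, Lemma 4.4 of \cite{GLT21} gives $\tau_{X_1^*}(q)\le q-\alpha$ for $1+\alpha<q<\gamma$, and equality is conjectured there. This quadruple satisfies Assumption \ref{A} with $\beta=0$, so Theorem \ref{thm:b0}(b) proves the conjecture.

\section{Proofs}\label{s:proofs}

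We first bound moments in terms of the cumulant function. We then estimate the two ingredients of $\kappa_{X^*}$, namely $\kappa_L$ and the kernel, and put the estimates together. Assumption \ref{A} is in force throughout.

\subsection{Moments and cumulants}

\begin{lemma}\label{l:mom}
Let $Y$ be infinitely divisible and $0<q<2$. There is a constant $C_q$, depending only on $q$, such that for every $\zeta>0$
\[
\tfrac14\,\zeta^{-q}\min\{1,-\Re\kappa_Y(\zeta)\}\ \le\ \E|Y|^q\ \le\ C_q\int_0^\infty\min\{2,|\kappa_Y(u)|\}\,u^{-q-1}du.
\]
\end{lemma}

\begin{proof}
Put $\kappa=\kappa_Y(\zeta)$. Since $\Re\kappa\le0$ and $\E(1-\cos\zeta Y)=1-\Re e^\kappa$,
\[
\tfrac12\min\{1,-\Re\kappa\}\le1-e^{\Re\kappa}\le\E(1-\cos\zeta Y)\le|1-e^\kappa|\le\min\{2,|\kappa|\}.
\]
The lower bound now follows from $1-\cos y\le2|y|^q$. The upper bound follows from Tonelli's theorem and the identity $|y|^q=C_q\int_0^\infty(1-\cos uy)u^{-q-1}du$, which is a change of variables.
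\end{proof}

\subsection{The cumulant function $\kappa_L$}

Let $\psi(z)=-\Re\kappa_L(z)=\frac b2z^2+\int(1-\cos zx)\,\mu(dx)$. This function is continuous and nonnegative.

\begin{lemma}\label{l:L}
\begin{enumerate}[(a)]
\item If $0<p<\gamma$ and $r>\max\{1,\beta_*\}$, then $|\kappa_L(z)|\le C(|z|^p+|z|^r)$ for all $z\in\R$.
\item For each $\varepsilon>0$, $\psi(z)\ge z^{\gamma+\varepsilon}$ for all small $z>0$. If $\beta_*>0$, then $\psi(z)\ge cz^{\beta_*}$ for all large $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use \eqref{mumom} and the inequalities
\[
|e^{iy}-1|\le2|y|^v\quad(0\le v\le1),\qquad|e^{iy}-1-iy|\le2|y|^v\quad(1\le v\le2).
\]
The integral over $|x|\le1$ in $\kappa_L$ is at most $C\min\{z^2,|z|^{\min\{r,2\}}\}$ in modulus. The Gaussian term is present only when $r>2$. So both terms satisfy the bound. What remains is
\[
iaz+\int_{|x|>1}(e^{izx}-1)\,\mu(dx).
\]
For $|z|\ge1$ this is $O(|z|)$. For $|z|\le1$ and $p\le1$ it is $O(|z|^p)$, by the first inequality. If $p>1$, then $\gamma>1$ and the expression equals $\int_{|x|>1}(e^{izx}-1-izx)\,\mu(dx)$. This is $O(|z|^p)$ by the second inequality.

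(b) Keeping only those $x$ with $1\le z|x|<2$, we get
\[
\psi(z)\ge\tfrac b2z^2+(1-\cos1)\left(\overline\mu(1/z)-\overline\mu(2/z)\right).
\]
As $z\downarrow0$, the difference is asymptotic to $(1-2^{-\gamma})\overline\mu(1/z)=z^{\gamma+o(1)}$. As $z\to\infty$, it is asymptotic to $(1-2^{-\beta})(c^++c^-)z^\beta$ if $\beta>0$. If $b\ne0$, the first term gives the bound for large $z$.
\end{proof}

\subsection{The kernel of $X^*$}

Define
\[
g_t(\xi,s)=\int_0^tf_u(\xi,s)\,du=\begin{cases}e^s\xi^{-1}(1-e^{-\xi t}),&s\le0,\\ \xi^{-1}(1-e^{s-\xi t}),&0<s\le\xi t,\\ 0,&s>\xi t.\end{cases}
\]

\begin{lemma}\label{l:g}
If $p>0$ and $\theta>\max\{1,p-\alpha\}$, then $\int g_t^p\,dm\le Ct^\theta$ for $t\ge1$.
\end{lemma}

\begin{proof}
We may assume $\theta\le p+1$. Put $w=\min\{t,1/\xi\}$. Then $g_t\le e^sw$ for $s\le0$, and $g_t\le w$ for $0<s\le\xi t$. Both $1$ and $\xi t$ are at most $t/w$, and $t/w\le(t/w)^\theta$. Hence
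\[
\int_\R g_t^p\,ds\le\left(\tfrac1p+\xi t\right)w^p\le\left(\tfrac1p+1\right)t^\theta w^{p-\theta}\le\left(\tfrac1p+1\right)t^\theta\left(1+\xi^{\theta-p}\right).
\]
The last factor is $\pi$-integrable by \eqref{pimom}, because $-\alpha<\theta-p\le1$.
\end{proof}

The following formula is well known (see \cite{BN} and \cite[Lemma 4.1]{GLT21}). We include a proof to keep the argument self-contained.

\begin{lemma}\label{l:fub}
For $t\ge1$ we have $\kappa_{X^*}(\zeta,t)=\int\kappa_L(\zeta g_t)\,dm$.
\end{lemma}

\begin{proof}
By \eqref{rule}, it suffices to show that $X^*(t)=\int g_t\,d\Lambda$ a.s. The L\'evy--It\^o decomposition of $\Lambda$ \cite[Theorem 2.2]{BNS} gives
\[
X(u)=a+\int f_u\,dM+\sum_jx_jf_u(\xi_j,s_j).
\]
Here $(\xi_j,s_j,x_j)$ are Poisson points with intensity $m\times\1_{\{|x|>1\}}\mu(dx)$, and $M$ is a centered random measure with $\E[\int f\,dM\int g\,dM]=\sigma^2\int fg\,dm$ for some $\sigma^2<\infty$.

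Integrate each term over $u\in[0,t]$. The first gives $at=a\int g_t\,dm$. For the second, the variances and the covariance of $\int_0^t(\int f_u\,dM)\,du$ and $\int g_t\,dM$ all equal $\sigma^2\int g_t^2\,dm$, so these two centered variables coincide a.s. For the third, take $0<p<\min\{1,\gamma\}$. By subadditivity, \eqref{mumom} and Lemma \ref{l:g},
\[
\E\Big(\sum_j|x_j|g_t(\xi_j,s_j)\Big)^p\le\int_{|x|>1}|x|^p\mu(dx)\int g_t^p\,dm<\infty,
\]
so the ordinary Fubini theorem applies a.s.
\end{proof}

\subsection{The scaling function of the integrated process}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<q<\gamma$ and denote the right-hand side of \eqref{main} by $H$.

\medskip
\noindent\emph{Upper bound.} Let $h>H$. Put $R=\alpha/(1-h)$ if $h<1$, and $R=\infty$ otherwise. For $v>0$, the condition $v<R$ is the same as $v-\alpha<hv$. So Lemma \ref{l:g} gives
\begin{equation}\label{norms}
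\int g_t^v\,dm\le Ct^{hv}\qquad\text{for }\ 1/h<v<R,\quad t\ge1.
\end{equation}
From $h>1-\alpha/\rho\ge1/(1+\alpha)$ we get $1/h<1+\alpha\le\rho<R$. Also $1/h<\gamma$, $q<\gamma$ and $q\le\rho$. We can therefore choose $p$ and $r$ with
\[
\max\{q,1/h\}<p<\min\{\gamma,R\},\qquad\max\{p,\rho\}<r<R.
\]
By Lemma \ref{l:fub}, Lemma \ref{l:L}(a) and \eqref{norms}, for $t\ge1$ and $0<\zeta\le1$,
\[
|\kappa_{X^*}(t^{-h}\zeta,t)|\le C\zeta^pt^{-hp}\int g_t^p\,dm+C\zeta^rt^{-hr}\int g_t^r\,dm\le C\zeta^p.
\]
Since $p>q$, Lemma \ref{l:mom} yields
\[
\E|t^{-h}X^*(t)|^q\le C\int_0^1\zeta^{p-q-1}d\zeta+C\int_1^\infty\zeta^{-q-1}d\zeta\le C.
\]
Letting $h\downarrow H$, we see that the upper limit in \eqref{tau} is at most $qH$.

\medskip
\noindent\emph{Lower bound.} Let $\lambda\ge1/t$ and $z>0$. On the rectangle $\lambda\le\xi\le2\lambda$, $0<s\le\lambda t/2$ we have $\xi t-s\ge1/2$. Since $1-e^{-1/2}>1/3$, it follows that $1/6\le\lambda g_t\le1$ there. As $\psi\ge0$, Lemma \ref{l:fub} gives
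\[
-\Re\kappa_{X^*}(\lambda z,t)=\int\psi(\lambda zg_t)\,dm\ \ge\ N:=\frac{\lambda t}{2}\,\pi([\lambda,2\lambda])\min_{z/6\le y\le z}\psi(y).
\]
By Lemma \ref{l:mom} with $\zeta=\lambda z$,
\begin{equation}\label{low}
\E|X^*(t)|^q\ge\tfrac14(\lambda z)^{-q}\min\{1,N\}.
\end{equation}
Fix $\lambda_0>0$ with $\pi([\lambda_0,2\lambda_0])>0$. By Lemma \ref{l:L}(b), we can fix $z_0>0$ with $\psi>0$ on $(0,z_0]$. We apply \eqref{low} four times, estimating $N$ as $t\to\infty$ by \eqref{pimom} and Lemma \ref{l:L}(b). The third line is used only when $\beta_*>0$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l|l}
\lambda&z&\text{lower bound for }N&\text{lower bound for }\E|X^*(t)|^q\\ \hline
\lambda_0&t^{-1/\gamma}&t\cdot t^{-1+o(1)}=t^{o(1)}&t^{q/\gamma+o(1)}\\
t^{-1/(1+\alpha)}&z_0&t\lambda^{1+\alpha+o(1)}=t^{o(1)}&t^{q/(1+\alpha)+o(1)}\\
t^{-1}&t^{\alpha/\beta_*}&t^{-\alpha+o(1)}z^{\beta_*}=t^{o(1)}&t^{q(1-\alpha/\beta_*)+o(1)}\\
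t^{-1}&z_0&t^{-\alpha+o(1)}&t^{q-\alpha+o(1)}
\end{array}
\]
The first exponent in the last column is $q/\gamma$. The other three equal $q(1-\alpha/\rho)$ when $\rho$ is $1+\alpha$, $\beta_*$ and $q$, respectively. So the lower limit in \eqref{tau} is at least $qH$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:b0} and \ref{thm:b1}]
Let $b=0$. If $\gamma\le1+\alpha$, then $\rho=\max\{1+\alpha,\beta\}$, and $1-\alpha/\rho>1/\gamma$ holds exactly under \eqref{exc}. This is (a). If $\gamma>1+\alpha$, then $1/\gamma<1/(1+\alpha)\le1-\alpha/\rho$, so $\tau_{X^*}(q)=q(1-\alpha/\rho)$. Substituting the value of $\rho$ gives (b), (c) and (d).

Let $b\ne0$, so that $\rho=\max\{1+\alpha,2\}$. If $\alpha\ge1$, then $1-\alpha/\rho=1/(1+\alpha)<1/\gamma$. If $\alpha<1$, then $1-\alpha/\rho=1-\alpha/2$, which exceeds $1/\gamma$ exactly when $\gamma>2/(2-\alpha)$.
\end{proof}

\end{document}
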